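# Tensor Product Markov Chains by Way of SU(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Diaconis, Liebeck and Tiep studied the Markov chains obtained by tensoring with the natural module for $\mathsf{SL}_2(p)$, $\mathsf{SL}_2(p^2)$, $\mathsf{SL}_2(2^n)$ and quantum $\mathfrak{sl}_2$. We give one short proof of the rates of convergence for all of these chains, valid for every prime power. The distance to stationarity is bounded by the Fourier algebra norm of an interpolating function on $\mathrm{SU}(2)$, and this norm is estimated by Cauchy–Schwarz. No projective characters or generalized eigenvectors are needed. The distance is determined up to universal constants at all times, which corrects the upper bounds originally stated for the finite groups.

**MSC Numbers (2010):** 60B05, 20C20, 20G42

## 1 Introduction

Let $V$ be the natural two-dimensional module for $\mathsf{SL}_2(q)$, where $q=p^f$ and the ground field is algebraically closed of characteristic $p$. Alternatively, let $V$ be the two-dimensional irreducible module for the small quantum group $\mathfrak u_\xi(\mathfrak{sl}_2)$, where $\xi=e^{2\pi i/n}$ and $n\ge3$ is odd. Tensoring with $V$ gives a Markov chain on the irreducible modules,
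$$\mathsf K(S,S')=\frac{[S\otimes V:S']\,\dim S'}{2\dim S},$$
where the bracket counts composition factors. For odd $q$ the chain is periodic, and its lazy version is used. There are thus three cases.

| case | modules for | chain | $N$ | $\rho$ |
|---|---|---|---|---|
| (a) | $\mathsf{SL}_2(q)$, $q$ odd | $\frac12(\mathrm I+\mathsf K)$ | $q+1$ | $\cos^2(\pi/N)$ |
| (b) | $\mathsf{SL}_2(q)$, $q$ even | $\mathsf K$ | $q+1$ | $\cos(\pi/N)$ |
| (c) | $\mathfrak u_\xi(\mathfrak{sl}_2)$ | $\mathsf K$ | $n$ | $\cos(\pi/N)$ |

Start at the trivial module, and let $\Delta(\ell)$ be the total variation distance, after $\ell$ steps, from the stationary distribution $\nu$ given in (3.3) and (3.5) below. The main result of Benkart, Diaconis, Liebeck and Tiep is that order $N^2$ steps are necessary and sufficient to make $\Delta(\ell)$ small. They treat $q=p$, $q=p^2$, $q=2^f$ and the quantum group separately [1, Theorems 3.3, 4.1, 5.1, 7.2]. We prove the following form of it.

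**Theorem 1.1.** *There are universal constants $A,A'>0$ such that the following hold for all $\ell\ge1$.*

(i) *In cases* (a) *and* (b),
$$A\min\{q,\,1+\ell/q^2\}\,\rho^\ell\le\Delta(\ell)\le A'\min\{q,\,1+\ell/q^2\}\,\rho^\ell .$$

(ii) *In case* (c),
$$A\,(1+\ell/n^2)\,\rho^\ell\le\Delta(\ell)\le A'\,(1+\ell/n^2)\,\rho^\ell .$$

*Moreover, $\Delta(\ell)\ge\frac12\rho^\ell$ in every case.*

Two comments are in order.

*Strength of the result.* Theorem 1.1 contains the lower bounds of the four theorems just cited, and the upper bound for the quantum group. For the finite groups, [1] states that $\Delta(\ell)\le A'e^{-\pi^2\ell/q^2}$ for all $\ell\ge q^2$. **That inequality is false as printed.** A factor $\ell/q^2$ is missing, and for even $q$ the exponent is twice the correct one. Since our two bounds match, Theorem 1.1 is the best possible replacement, up to constants. Section 6 gives the details.

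*The method.* The proofs in [1] expand the transition probabilities in eigenvectors. For groups, this requires the projective characters and a cancellation between the split and nonsplit tori. For the quantum group, it requires explicit Jordan bases and their inner products. We use instead a single fact: each irreducible character of $\mathrm{SU}(2)$ reduces to the class of an actual module, so reduction cannot increase total variation. We may therefore alter $\cos^\ell\theta$ at will away from the finitely many angles that the chain sees. Cutting off its peaks gives the upper bound.

Section 2 reviews related work, and Section 3 sets up the character rings. The core of the proof is in Sections 4.1 and 4.2. Section 4.3 deals with very long times, Section 5 proves the lower bounds, and Section 6 compares the results with [1]. The other walks in [1] (other tensoring modules, binary dihedral groups, $\mathsf{SL}_3(p)$) are not considered.

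## 2 Literature review and related results

### 2.1 Tensor walks

The walk on the dual of $\mathrm{SU}(2)$ goes back to Eymard and Roynette [5], and the walks on ordinary characters of finite groups to Fulman [6]. For ordinary characters, orthogonality gives a general $L^2$ bound; see Fulman, Larsen and Tiep [7]. Brauer characters are not orthonormal, so that bound does not apply here.

The closest work is [1], whose statements and numbering we quote from the arXiv version. It points out the resemblance between the $\mathsf{SL}_2(p)$ and $\mathrm{SU}(2)$ walks. It also contains the dictionary between measures and normalized characters, and the use of a character ratio as a test function. Both are used below, but no result of [1] is assumed. McDowell [10] studies a different chain for $\mathsf{SL}_2(p)$, built from non-projective summands. Lachowska, Postnova, Reshetikhin and Solovyev [9] study limits of tensor powers for quantum $\mathfrak{sl}_2$ at even roots of unity.

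### 2.2 Fourier algebras

On class functions of a compact group, the norm in Section 3 is that of Eymard's Fourier algebra [4]. Restriction to a closed subgroup is a contraction for this norm, and Lemma 4.1 begins with a modular analog of that fact. Its Cauchy–Schwarz step is Hardy's proof [8] of Carlson's inequality [2]. Changing a multiplier off the spectrum is a classical device in harmonic analysis. What is offered here is the application of these ideas to the chains of [1].

## 3 Basic setup

Let $R$ be the complexified Grothendieck ring, with basis the classes $[S]$ of irreducible modules. Put
$$\Big\|\sum_S z_S[S]\Big\|=\sum_S|z_S|\dim S .$$
Identify a signed measure $\mu$ with $\sum_S\mu(S)[S]/\dim S$. Then $\|\cdot\|$ is the $\ell^1$ norm, and one step of $\mathsf K$ is multiplication by $[V]/2$. One step of our chain is therefore multiplication by $\beta$, where $\beta=\frac12+\frac14[V]$ in case (a) and $\beta=\frac12[V]$ otherwise. If $\delta\in R$ corresponds to $\nu$, then
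$$2\Delta(\ell)=\|\beta^\ell-\delta\|.\tag{3.1}$$

The characters of $\mathrm{SU}(2)$ are the functions $\chi_d(\theta)=\sin d\theta/\sin\theta$ for $d\ge1$. We use the same formula for all $d\in\mathbb Z$. The relations $\chi_2\chi_d=\chi_{d-1}+\chi_{d+1}$ and $\chi_{d+1}-\chi_{d-1}=2\cos d\theta$ give, by telescoping,
$$\Phi_k(\theta):=\frac{1-\cos k\theta}{1-\cos\theta}=2\chi_1+\dots+2\chi_{k-1}+\chi_k .\tag{3.2}$$

Define the set of *angles* to be
$$\Theta=[0,\pi]\cap\Big(\tfrac{2\pi}{q-1}\mathbb Z\cup\tfrac{2\pi}{q+1}\mathbb Z\Big)\ \text{ in (a), (b)},\qquad \Theta=[0,\pi]\cap\tfrac{2\pi}{n}\mathbb Z\ \text{ in (c)}.$$
Say that two functions *agree on* $\Theta$ if they have the same values there and, in case (c), the same first derivatives at the nonzero angles.

**Proposition 3.1.** *The ring $R$ is the ring of polynomials in $\cos\theta$, with two polynomials identified when they agree on $\Theta$. Here $[V]=2\cos\theta$, and the following hold.*

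(i) *Each $[S]$ is represented by a sum of $\dim S$ exponentials $e^{ij\theta}$ with $|j|<N$.*

(ii) *$\|\chi_d\|=d$ for every $d\ge1$.*

(iii) *Let $\delta\in R$ have value $1$ at $0$ and vanish at the other angles, together with its derivative in case* (c). *Then $\delta$ corresponds to a stationary probability distribution $\nu$.*

Clearly $\beta\delta=\delta$, and the total mass of $\delta$ is $\delta(0)=1$. So for (iii) it is enough to check that the coefficients of $\delta$ are nonnegative.

### 3.1 Proof for $\mathsf{SL}_2(q)$

We use two standard facts. First, taking Brauer characters embeds $R$ in the ring of functions on $p$-regular elements [11, §18]. Second, by Steinberg's theorem [12], the irreducible modules are the products $\bigotimes_{t=0}^{f-1}(\mathsf{Sym}^{d_t-1}V)^{(p^t)}$ with $1\le d_t\le p$, where $(p^t)$ denotes a Frobenius twist.

A $p$-regular element has eigenvalues $\zeta^{\pm1}$ with $\zeta^{q-1}=1$ or $\zeta^{q+1}=1$, and every such $\zeta$ occurs. These eigenvalues lift to $e^{\pm i\theta}$ with $\theta\in\Theta$. The irreducible Brauer characters are then $\prod_t\chi_{d_t}(p^t\theta)$, which gives (i). Since $[V]=2\cos\theta$ separates the angles, $R$ is the ring of all functions on $\Theta$.

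For every $d\ge1$, the function $\chi_d$ is the Brauer character of the $d$-dimensional module $\mathsf{Sym}^{d-1}V$. This gives (ii).

Finally, $\cos q\theta=\cos\theta$ on $\Theta$, so $\delta=(\Phi_q-1)/(q^2-1)$. Since $\Phi_q(\theta)=\prod_t\Phi_p(p^t\theta)$, equation (3.2) yields
$$\nu(d_0,\dots,d_{f-1})=\frac{2^{\#\{t\,:\,d_t<p\}}\,d_0\cdots d_{f-1}-\varepsilon}{q^2-1},\tag{3.3}$$
where $\varepsilon=1$ for the trivial module and $\varepsilon=0$ otherwise. These numbers are positive, proving (iii). ∎

### 3.2 Proof for quantum groups at roots of unity

Let $E,F,K$ be the usual generators. The irreducible modules are $S_1,\dots,S_n$, where $S_d$ has dimension $d$ and $K$-eigenvalues $\xi^{d-1},\xi^{d-3},\dots,\xi^{1-d}$; see [3]. In particular $V=S_2$.

The tensor product rule is well known, and can be recovered as follows. Consider $\mathbb Z$-graded modules on which $E,F$ have degrees $2,-2$ and $K$ acts by $\xi^j$ in degree $j$. The module $S_d$ has such a grading, with character $\chi_d$, and the grading can be shifted by any multiple of $n$. By the usual highest weight argument, a simple graded module is determined by its top degree. So the shifts of the $S_d$ are all the simple graded modules, and their characters are linearly independent. Thus characters determine composition factors.

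Now $\chi_{n+1}=\chi_{n-1}+e^{in\theta}+e^{-in\theta}$, and the last two terms are characters of shifted trivial modules. With $S_0=0$, we obtain
$$[V][S_d]=[S_{d-1}]+[S_{d+1}]\quad(d<n),\qquad [V][S_n]=2[S_{n-1}]+2[S_1].\tag{3.4}$$
Hence $\mathsf K(S_d,S_{d\pm1})=(d\pm1)/(2d)$ for $d<n$, while $\mathsf K(S_n,S_{n-1})=1-1/n$ and $\mathsf K(S_n,S_1)=1/n$.

By (3.4), the map $[S_d]\mapsto\chi_d$ identifies $R$ with $\mathbb C[\cos\theta]/(1-\cos n\theta)$. As a polynomial in $\cos\theta$, the modulus has degree $n$, with a simple root at the angle $0$ and double roots at the other $(n-1)/2$ angles. This proves the description of $R$, and (i).

In $R$ we have $\chi_{d+n}+\chi_{d-n}=2\cos(n\theta)\chi_d=2\chi_d$. Since $\chi_{r-n}=-\chi_{n-r}$, it follows that
$$\chi_{r+kn}=(k+1)\chi_r+k\chi_{n-r}\qquad(1\le r\le n,\ k\ge0).$$
The right side has norm $r+kn$, which gives (ii). Lastly $\delta=\Phi_n/n^2$, so (3.2) gives (iii) with
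$$\nu(S_d)=2d/n^2\quad(d<n),\qquad\nu(S_n)=1/n.\tag{3.5}$$
This completes the proof of Proposition 3.1. ∎

### 3.3 The angles

From now on, set $a=\pi/N\le\pi/3$ and $z=\beta^\ell-\delta$. Thus $z(0)=0$, and $z$ agrees with $\beta^\ell$ at the nonzero angles. Put
$$\varphi=\theta/2\ \text{ in (a)},\qquad\varphi=\min(\theta,\pi-\theta)\ \text{ in (b), (c)}.$$
Then $|\beta|=\cos^2\varphi$ in case (a), and $|\beta|=\cos\varphi$ otherwise.

At a nonzero angle, $\varphi=j\pi/M$ with $j\ge1$, where $M=q\pm1$ or $M=n$. (In cases (b) and (c) this uses that $M$ is odd.) Each pair $(j,M)$ arises from at most one angle. In particular,
$$\varphi\ge a\quad\text{and}\quad|\beta|\le\rho\qquad\text{at every nonzero angle}.$$
Equality holds at the angle $\theta_1$, equal to $2a$ in case (a) and to $\pi-a$ otherwise.

We need two elementary estimates. The first comes from integrating $x\le\tan x\le2x$, and the second from the concavity of $\log\cos$:
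$$\cos x\le e^{-x^2/2}\ \ (0\le x\le\tfrac\pi2),\qquad\cos x\ge e^{-x^2}\ \ (0\le x\le\tfrac\pi3),\tag{3.6}$$
$$\cos x\le e^{-(x-a)\tan a}\cos a\qquad(0\le x\le\tfrac\pi2).\tag{3.7}$$
By (3.6), $\rho^{N^2}\ge e^{-2\pi^2}$. Since $\Delta\le1$, the upper bounds in Theorem 1.1 are trivial for $\ell<N^2$.

## 4 Upper bounds

### 4.1 Lifting to $\mathrm{SU}(2)$

**Lemma 4.1.** *Let $G$ be a real, odd, $2\pi$-periodic function that is $C^1$ and piecewise $C^2$. Suppose that $G/\sin\theta$, extended by continuity, agrees with $z$ on $\Theta$. Then for every $w>0$,*
$$\|z\|^2\le\frac1w\int_0^\pi\big(G'^2+w^2G''^2\big)\,d\theta .$$

*Proof.* Write $G=\sum_{d\ge1}c_d\sin d\theta$. By Cauchy–Schwarz and Parseval,
$$\Big(\sum_d d|c_d|\Big)^2\le\sum_d\frac1{1+w^2d^2}\cdot\sum_d(d^2+w^2d^4)c_d^2\le\frac{\pi}{2w}\cdot\frac2\pi\int_0^\pi\big(G'^2+w^2G''^2\big)\,d\theta.$$
In particular $\sum d|c_d|<\infty$. So $\sum c_d\chi_d$ converges uniformly to $G/\sin\theta$, and it may be differentiated termwise on $(0,\pi)$.

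By Proposition 3.1(ii), the same series converges in $R$ to an element of norm at most $\sum d|c_d|$. That element agrees with $G/\sin\theta$ on $\Theta$, so it is $z$. ∎

### 4.2 Cutting off the peak

**Lemma 4.2.** *Let $m\ge N^2$, $w=1/(ma)$ and $u(x)=\cos^mx\,\sin x$. There is a $C^1$, piecewise $C^2$ function $g$ on $[0,\pi/2]$ that vanishes near $0$, equals $u$ on $[a,\pi/2]$, and satisfies*
$$\frac1w\int_0^{\pi/2}\big(g'^2+w^2g''^2\big)\,dx\le6\cdot10^8\,\big(ma^2\cos^ma\big)^2 .$$

*Proof.* Note that $a/w=ma^2>1$. Write $x=a+(v-1)w$ and set $g=\eta(v)u(x)$. Here $\eta(v)$ is $0$ for $v\le0$, is $3v^2-2v^3$ on $[0,1]$, and is $1$ for $v\ge1$. Thus $|\eta|\le1$, $|\eta'|\le\frac32$ and $|\eta''|\le6$.

Only $v\ge0$ matters, and there $0<x\le a(1+v)$. The number $\kappa=(m-2)w\tan a=(1-2/m)(\tan a)/a$ lies in $[\frac12,2]$. Hence (3.7) and $\cos a\ge\frac12$ give
$$c:=\cos^{m-2}x\le e^{-\kappa(v-1)}\cos^{m-2}a\le30\,e^{-v/2}\cos^ma .$$
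Differentiating $u$ gives
$$|u|\le cx,\qquad|u'|\le c(1+mx^2),\qquad|u''|\le c(4mx+m^2x^3).$$
Put $B(v)=30\,ma^2\cos^ma\cdot(1+v)^3e^{-v/2}$. Using $ma=1/w$ and $ma^2>1$, these bounds become
$$|u|/w\le B,\qquad|u'|\le2B,\qquad w|u''|\le5B .$$
By the product rule, $|g'|\le4B$ and $w|g''|\le17B$. Since $dx=w\,dv$, the quantity to be estimated is at most $305\int_0^\infty B^2\,dv$. Finally $\int_0^\infty(1+v)^6e^{-v}dv=1957$, and $305\cdot900\cdot1957<6\cdot10^8$. ∎

**Proposition 4.3.** *Let $\ell\ge N^2$. Put $m=2\ell+1$ in case* (a) *and $m=\ell$ otherwise. Then*
$$\Delta(\ell)\le2\cdot10^4\,\frac{\pi^2m}{N^2}\,\rho^\ell .$$

*Proof.* On $[0,\pi]$, the function $\beta^\ell\sin\theta$ equals $2u(\varphi)$ in case (a). In the other cases it equals $\pm u(\varphi)$, with sign $(-1)^\ell$ for $\theta>\pi/2$. Define $G$ on $[0,\pi]$ by replacing $u$ with $g$ in these formulas, and extend it to be odd and $2\pi$-periodic.

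Near $0$ we have $G=0$. Near $\pi$, either $G=0$ or $G=\beta^\ell\sin\theta$. So $G$ is $C^1$ and piecewise $C^2$. The quotient $G/\sin\theta$ vanishes at $0$ and equals $\beta^\ell$ wherever $\varphi\ge a$, so it agrees with $z$ on $\Theta$.

The integral in Lemma 4.1 is at most twice the one in Lemma 4.2. Hence $\|z\|\le4\cdot10^4\,ma^2\cos^ma$. Now use (3.1) and $\cos^ma\le\rho^\ell$. ∎

This proves $\Delta(\ell)\le A'(1+\ell/N^2)\rho^\ell$ in all three cases. In particular, order $N^2$ steps suffice.

### 4.3 Very long times

It remains to show that $\Delta(\ell)\le A'q\rho^\ell$ for $\ell\ge N^2$ in cases (a) and (b). Take $w=1/q^2$, and fix a smooth function $\psi$ supported in $(-1,1)$ with $\psi(0)=1$. On $[0,\pi]$, set
$$G(\theta)=\sum_{t\in\Theta\cap(0,\pi)}\beta(t)^\ell\,\sin t\;\psi\Big(\frac{\theta-t}{w}\Big).$$
All angles are multiples of $2\pi/(q^2-1)$, so the summands have disjoint supports inside $(0,\pi)$. The point $\pi$ is an angle only in case (a), and then $z(\pi)=0$. Thus Lemma 4.1 applies and gives
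$$\|z\|^2\le Cq^4\sum_t\beta(t)^{2\ell}\sin^2t$$
with $C$ universal.

If $\varphi=j\pi/(q\pm1)$ at $t$, then $\sin t\le2\varphi\le4\pi j/q$. Also, by (3.6),
$$\beta(t)^{2\ell}\le\rho^{2\ell-2N^2}e^{-N^2\varphi^2}\le e^{4\pi^2}\rho^{2\ell}e^{-\pi^2j^2}.$$
Summing over $j$ gives $\|z\|^2\le C'q^2\rho^{2\ell}$ with $C'$ universal, as required. ∎

## 5 Lower bounds

Expand $z$ in the basis $[S]$, and use the representatives from Proposition 3.1(i). The resulting trigonometric polynomial satisfies
$$|z(\theta)|\le\|z\|,\qquad|z'(\theta)|\le N\|z\|\qquad\text{for all real }\theta.\tag{5.1}$$
Evaluating at $\theta_1$ gives $\Delta(\ell)\ge\frac12\rho^\ell$. So order $N^2$ steps are necessary.

The prefactors come from the second inequality in (5.1). In case (c),
$$n\|z\|\ge|z'(\theta_1)|=\ell\rho^\ell\tan a\ge\pi\ell\rho^\ell/n .$$
Together with the previous bound, this proves the lower bound in (ii).

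In cases (a) and (b) we may assume $q\ge3$, since $\frac12\rho^\ell$ suffices for $q=2$. Put $a'=\pi/(q-1)$, and let $\theta_2$ be the angle $2a'$ in case (a) and $\pi-a'$ in case (b). Then $|\theta_1-\theta_2|\le4\pi/(q^2-1)$. Since $(a'-a)\tan a\ge(a'-a)a\ge q^{-3}$, inequality (3.7) gives $|z(\theta_2)|\le\rho^\ell e^{-\ell/q^3}$. By (5.1) and the mean value theorem,
$$\frac{4\pi}{q-1}\,\|z\|\ge|z(\theta_1)|-|z(\theta_2)|\ge\big(1-e^{-\ell/q^3}\big)\rho^\ell\ge\tfrac12\min\{1,\ell/q^3\}\,\rho^\ell .$$
Thus $\Delta(\ell)\ge\min\{q,\ell/q^2\}\rho^\ell/(32\pi)$. Combining this with $\Delta(\ell)\ge\frac12\rho^\ell$ completes the proof of Theorem 1.1. ∎

## 6 Comparison with the earlier bounds

For $q\ge3$ and $a=\pi/(q+1)$,
$$e^{-\pi^2/q^2}\le\cos^2a\le e^{-\pi^2/(q+1)^2}\le e^{-\pi^2/q^2+2\pi^2/q^3}.\tag{6.1}$$
The middle inequality is (3.6). For the first, use $\cos^{-2}a\le e^{\tan^2a}$ and $\tan a\le\pi/q$. The latter is clear for $q=3$, and follows from $\tan a\le a/(1-a^2/2)$ for $q\ge4$.

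### 6.1 $\mathsf{SL}_2(p)$ and $\mathsf{SL}_2(p^2)$

By (6.1), $\Delta(\ell)\ge\frac12e^{-\pi^2\ell/q^2}$ for all $\ell\ge1$ and all odd $q$. This is the lower bound of [1, Theorems 3.3 and 4.1].

For $\ell\le q^3$, Theorem 1.1 and (6.1) show that $\Delta(\ell)$ is within universal constant factors of
$$(1+\ell/q^2)\,e^{-\pi^2\ell/q^2}.$$
The upper bound printed in [1] therefore holds on each range $\ell\le Tq^2$, with a constant depending on $T$. Taking $\ell=q^3$ shows that it cannot hold with a universal constant.

The failure is already visible for $q=3$. There $\Theta=\{0,\pi/2,\pi\}$ and $z=2^{-\ell}(3-\chi_3)/4$. So $\Delta(\ell)=\frac34\,2^{-\ell}$, whereas $e^{-\pi^2/9}<0.34$. The discrepancy arises in the proof of [1, Theorem 3.3] when $e^{O(r^2\ell/p^3)}$ is replaced by $1+O(1/p)$, a step that needs $r^2\ell=O(p^2)$.

### 6.2 $\mathsf{SL}_2(2^f)$

For $q\ge4$, the point $2\pi/(q-1)$ is a nonzero angle. Hence $\Delta(\ell)\ge\frac12\rho^\ell\ge\frac12|\cos(2\pi/(q-1))|^\ell$, which is [1, Theorem 5.1(a)].

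By (6.1), $\rho\ge e^{-\pi^2/(2q^2)}$, so the bound $Ae^{-\pi^2\ell/q^2}$ in part (b) of that theorem fails for large $\ell$. The slowest mode is the negative eigenvalue $-\rho$. The correct order is given by Theorem 1.1(i).

### 6.3 The quantum group

The transition matrix and stationary distribution of [1, Theorem 7.2] were obtained in Section 3.2. The rest of that theorem, in the form displayed at the start of its proof, asks for explicit functions $f_1,f_2$ with
$$f_1(\ell/n^2)\le\Delta(\ell)\quad(\ell\ge1),\qquad\Delta(\ell)\le f_2(\ell/n^2)\quad(\ell\ge n^2).$$
Here $f_1(0)>0$, and $f_2$ decreases strictly to $0$. By Section 5, Proposition 4.3 and (3.6), we may take
$$f_1(x)=\tfrac12e^{-\pi^2x},\qquad f_2(x)=2\cdot10^5\,(1+x)\,e^{-\pi^2x/2}.$$
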